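# Counting graphs with given degrees beyond the structural cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $d$ be a degree sequence with sum $M$ and maximum $\Delta$, and let $J$ be the sum of its $\Delta$ largest entries. We determine the number of simple graphs with degrees $d$ asymptotically whenever $J=o(M)$. This settles the enumeration problem for power laws of every exponent $\tau>2$, where the best previous result needed $\tau>1+\sqrt3$. It also covers i.i.d. degrees from any law with finite mean, and every sequence with $\Delta=o(\sqrt M)$.

## 1. Introduction

Let $g(d)$ be the number of labelled simple graphs with degree sequence $d=(d_1,\dots,d_n)$. Write
$$d(S)=\sum_{i\in S}d_i,\qquad M=\sum_i d_i,\qquad \Delta=\max_i d_i,\qquad J=\max_{|S|\le\Delta}d(S)\le\Delta^2 .$$

### 1.1 Previous results

- **General sparse sequences.** Following Bender and Canfield, Bollobás, and McKay, McKay and Wormald [10] found the asymptotics of $g(d)$ for $\Delta=o(M^{1/3})$. Janson [7] treated $\sum d_i^2=O(M)$. Burstein and Rubin [2] gave an expansion procedure for $\Delta=O(M^{1/2-c})$ with fixed $c>0$.
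- **Heavy tails.** The strongest result is that of Gao and Wormald [4]. It covers power-law tails of the kind produced by i.i.d. sampling when $\tau>1+\sqrt3\approx2.732$. It reaches $\tau>5/2$ under a stronger assumption, which forces $\Delta=O(n^{1/\tau})$. Their general hypothesis implies both $\Delta=o(M^{3/5})$ and $J=o(M)$.
- **Comparable degrees.** Liebenau and Wormald [8] proved the McKay–Wormald conjecture [9] for near-regular sequences. Barvinok and Hartigan [1] treated a wide class of dense sequences. Isaev and McKay [6] obtained expansions to any order for a wide class in which all degrees have the same order, at least a power of $n$.
- **Arbitrary sequences.** Mehrdad [11] estimates $g(d)$ within a factor $\exp O(n\log^2n)$.

Under the condition $J=o(M)$, Gao and Ohapkin [3] found the edge probabilities of a uniformly random graph with degrees $d$, with relative error $O(J/M)$. That precision is too low to determine $g(d)$.

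### 1.2 New results

More generally, let $g(G,d)$ count the spanning subgraphs with degrees $d$ of a simple graph $G$ on a vertex set $V$. Write $N(i)$ for the neighbourhood of $i$ in $G$. Call $(G,d)$ **$\varepsilon$-admissible** if $M>0$ and
$$J\le\varepsilon M,\qquad d(V\setminus N(i))\le\varepsilon M\quad\text{for all }i\in V.$$
For $G=K_n$ we have $g(G,d)=g(d)$, and we may take $\varepsilon=J/M$.

Let $e_r$ be the $r$th elementary symmetric polynomial, with $e_0=1$ and $e_{-1}=0$. Put
$$\rho_r=e_{r-1}/e_r,\qquad \varphi(u)=u/(1+u).$$
For an array $x=(x_{ij})$ define
$$T_{ij}(x)=\rho_{d_i}\big(x_{ki}:k\in N(i)\setminus\{j\}\big),\qquad
B(x)=\frac{\prod_{i\in V}e_{d_i}\big(x_{ki}:k\in N(i)\big)}{\prod_{ij\in G}(1+x_{ij}x_{ji})}.$$
We define $T_{ij}$ for all $(i,j)\in V^2$. Both $T$ and $B$ read only the entries indexed by adjacent pairs.

**Theorem 1.** There is an absolute constant $\varepsilon_0>0$ with the following property. Let $(G,d)$ be $\varepsilon$-admissible, with $\varepsilon\le\varepsilon_0$, all $d_i\ge1$, and $M$ even. Then the equations
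$$x_{ij}=T_{ij}(x)\qquad(i,j\text{ adjacent})\tag{1}$$
have a unique positive solution $x$, and
$$g(G,d)=\big(1+O(\varepsilon)\big)\,\sqrt2\,e^{1/4}\,B(x).$$
Moreover, a uniformly random subgraph with degrees $d$ contains a given edge $ab\in G$ with probability $(1+O(\varepsilon/M))\,\varphi(x_{ab}x_{ba})$. The implied constants are absolute.

It is not necessary to solve (1). For arrays $z$ indexed by $V^2$, put
$$(Lz)_{ij}=\frac{d_i}{\sqrt M}\,z_{ij},\qquad (Pz)_{ij}=\sum_k\frac{d_k}M\,z_{ki},\qquad Q=I-P+\tfrac12P^2.\tag{2}$$
Starting from the all-ones array $z^{(0)}=\mathbf 1$, set
$$z^{(k+1)}=z^{(k)}+Q\big(L^{-1}T(Lz^{(k)})-z^{(k)}\big).$$

**Theorem 2.** There is an absolute constant $C$ such that, under the hypotheses of Theorem 1 and for all $k\ge0$,
$$g(G,d)=\sqrt2\,e^{1/4}\,B(Lz^{(k)})\,\exp O\big(\varepsilon+M(C\varepsilon)^{2k+2}\big).$$

**Corollary 3.** Let $G=K_n$, let all $d_i\ge1$, and let $M$ be even.

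(a) Fix $\tau>2$ and $K>0$. Suppose that, for every $t\ge1$, at most $Knt^{1-\tau}$ degrees are at least $t$. Put $\sigma=\big(\frac{\tau-2}{\tau-1}\big)^2$ and $k=\lceil1/(2\sigma)\rceil$. Then
$$g(d)=\big(1+O_{\tau,K}(n^{-\sigma})\big)\sqrt2\,e^{1/4}B(Lz^{(k)}).$$

(b) If $d_1,d_2,\dots$ are i.i.d. with finite mean, then almost surely $g(d_1,\dots,d_n)\sim\sqrt2e^{1/4}B(x)$ along the $n$ for which $M$ is even.

Below the *structural cutoff* $\sqrt M$, the answer has a simpler form.

**Theorem 4.** Let all $d_i\ge1$, let $M$ be even, and let $\Delta^2/M$ be sufficiently small. There is a unique positive vector $h$ with $\sum_{j\ne i}\varphi(h_ih_j)=d_i$ for all $i$. Join each pair $ij$ independently with probability $\varphi(h_ih_j)$, and let $D$ be the resulting degree sequence. Then
$$\mathbb P(D=d)=\big(1+O(\Delta^2/M)\big)\sqrt2\,e^{1/4}\prod_i\mathbb P(D_i=d_i).$$
Equivalently,
$$g(d)=\big(1+O(\Delta^2/M)\big)\sqrt2\,e^{1/4}\,\frac{\prod_ie_{d_i}(h_j:j\ne i)}{\prod_{i<j}(1+h_ih_j)}.$$

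For regular sequences of degree $o(n)$, this is the formula conjectured in [9] and proved in [8]. Here no regularity is assumed.

The range of Theorem 1 contains the ranges of [2, 4, 7, 10] for $g(d)$, and those of [6, 8] when the average degree is $o(n)$. It allows $\Delta$ to be any $o(M)$. The relative error in the edge probabilities is smaller than in [3] by a factor $M$. Dense sequences are not covered, and Section 7 shows that the asymptotic formula fails if $J=o(M)$ is weakened to $J\le cM$.

### 1.3 Ideas and their sources

Van der Hofstad, Janssen, van Leeuwaarden and Stegehuis [5] study clustering in hidden-variable graphs whose degrees exceed the structural cutoff. They keep the hubs and use a saturating connection function $r(u)$, such as $\varphi$. They then argue from the facts that $r(u)$ increases and $r(u)/u$ decreases, which remain useful when $u$ is large. We work in the same regime, and the same two facts appear in our proof. For $\varphi$, the two monotonicity properties say that
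$$0\le\varphi(u)-\varphi(\lambda u)\le(1-\lambda)\varphi(u)\qquad(u\ge0,\ 0\le\lambda\le1).\tag{3}$$
This drives Lemma 5, on which our estimates of $T$ rest.

We attach a hidden variable to each ordered pair of vertices. Equations (1) are then the belief propagation equations, and $B(x)$ is the Bethe partition function [13]; see [12] for the case of permanents. The idea of comparing neighbouring degree sequences through a contraction comes from [8] and, in a related form, [2]. The switching in Lemma 8 is of the standard kind used in [3, 4, 10]. The main new step is the cancellation in Lemma 7.

### 1.4 Conventions

Implied constants are absolute, and $\varepsilon$ is below an absolute constant that we decrease finitely many times. Norms are supremum norms and their operator norms. We write $d-a$ for $d$ with its entry at $a$ lowered by one. A vector with a negative entry has $g=0$.

In the proofs we allow zero degrees. Put
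$$V_+=\{i:d_i\ge1\},\qquad s=\sqrt M,\qquad \pi_i=d_i/M,\qquad\theta_i=\min(1,\Delta d_i/M).$$
Admissibility gives $1\le\Delta\le\varepsilon M$ and
$$\sum_i\pi_i\theta_i\le2\varepsilon.\tag{4}$$
Indeed, the $\Delta$ largest degrees contribute at most $\varepsilon$. Every other vertex has $d_i\le J/\Delta$, so $\theta_i\le\varepsilon$.

Deleting $O(1)$ edges and lowering the degrees by $O(1)$ in total leaves an $O(\varepsilon)$-admissible pair.

## 2. Ratios of symmetric polynomials

For $r\ge1$ put $\delta_r=\rho_r-\rho_{r-1}$. Let $y$ be a nonnegative family with $e_r(y)>0$, and append an entry $t\ge0$. Then
$$e_r(y,t)=e_r(y)\big(1+t\rho_r(y)\big),\qquad \rho_r(y,t)=\rho_r(y)-\varphi\big(t\rho_r(y)\big)\delta_r(y),\tag{5}$$
and hence
$$\partial_t\rho_r(y,t)=-\frac{\rho_r(y)\delta_r(y)}{(1+t\rho_r(y))^2}.\tag{6}$$
The first identity in (5) also holds for $r=0$.

**Lemma 5.** Let $0<\eta\le1/100$, let $s>0$, and let $D\ge1$ be an integer. Let $Y$ be a finite nonnegative family whose sum is within $\eta s$ of $s$, and in which any $D$ or fewer entries sum to at most $\eta s$. If $y$ is obtained from $Y$ by deleting $m$ entries and $1\le r\le D-m$, then $e_r(y)>0$ and
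$$\rho_r(y)=(1+O(\eta))\,r/s,\qquad\delta_r(y)=(1+O(\eta))/s.$$

*Proof.* More than $D$ entries of $Y$ are positive, so $e_r(y)>0$.

For $0\le t\le r$, choose a $t$-set $S$ of indices of $y$ with probability proportional to $\prod_{k\in S}y_k$. Let $q_k(t)=\mathbb P(k\in S)$ and
$$\mu_t=\sum_ky_kq_k(t)=\mathbb E\sum_{k\in S}y_k\le\eta s.$$
Counting each $r$-set through its $(r-1)$-subsets gives
$$\sigma_r:=\frac r{\rho_r(y)}=\sum_ky_k-\mu_{r-1}\in\big[(1-3\eta)s,\ (1+\eta)s\big].$$
This proves the estimate for $\rho_r$.

We show that $1/\sigma_r\le\delta_r(y)\le(1+10\eta)/s$ by induction on $r$, for all permitted $y$ at once. For $r=1$ we have $\delta_1=1/\sigma_1$. For $r\ge2$,
$$\delta_r(y)=\frac1{\sigma_r}+\frac{(r-1)(\mu_{r-1}-\mu_{r-2})}{\sigma_r\sigma_{r-1}}.$$
Let $y^k$ be $y$ without its entry $k$. By (5), $q_k(t)=\varphi(y_k\rho_t(y^k))$ for $t\le r-1$. The induction hypothesis for $y^k$ and inequality (3) give
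$$0\le q_k(r-1)-q_k(r-2)\le q_k(r-1)\frac{\delta_{r-1}(y^k)}{\rho_{r-1}(y^k)}\le\frac{2q_k(r-1)}{r-1}.$$
Multiplying by $y_k$ and summing, we obtain $0\le(r-1)(\mu_{r-1}-\mu_{r-2})\le2\eta s$. Therefore
$$\frac1{\sigma_r}\le\delta_r(y)\le\frac1s\left(\frac1{1-3\eta}+\frac{2\eta}{(1-3\eta)^2}\right)\le\frac{1+10\eta}s.\qquad\square$$

## 3. Solving the equations

Let $(G,d)$ be $\varepsilon$-admissible. Normalised arrays $z$ are now indexed by $V_+\times V$. We define $L,P,Q$ by (2), with $(Lz)_{ij}=0$ for $i\notin V_+$. The array $P^2z$ is constant, so $P^3=P^2$. It follows that
$$Q=(I+P)^{-1},\qquad \|Q\|\le5/2.$$

We will need a perturbed form of (1). A **source** is an array $\xi\in\mathbb R^{V\times V}$ that vanishes outside two rows and satisfies
$$|\xi_{ij}|\le2/s,\qquad \xi_{ij}\ge-3d_i/(4s).$$
Put $F_\xi(z)=L^{-1}T(Lz+\xi)$. Then $F_\xi(z)=z$ exactly when $x=Lz+\xi$ satisfies $x=T(x)+\xi$.

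Suppose that $\|z-\mathbf1\|\le\eta$, where $\eta$ is small, and let $x=Lz+\xi$. Then $x\ge0$. For each $i$, the family $(x_{ki})_{k\in N(i)}$ has sum $(1+O(\varepsilon+\eta))s$, and any $\Delta+2$ of its entries sum to $O(\varepsilon s)$. Let $y$ be this family with at most two entries deleted. Lemma 5 gives
$$\rho_r(y)=(1+O(\varepsilon+\eta))\frac rs,\qquad\delta_r(y)=\frac{1+O(\varepsilon+\eta)}s\qquad(1\le r\le\Delta).\tag{7}$$
Now use (6) and the inequality $|1-(1+u)^{-2}|\le2\min(1,u)$. For $i\in V_+$ and $k\in N(i)\setminus\{j\}$ we get
$$\frac{\partial T_{ij}}{\partial x_{ki}}=-\frac{d_i}M\Big(1+O\big(\varepsilon+\eta+\min(\theta_i,\theta_k)\big)\Big).\tag{8}$$
The vertices outside $N(i)\setminus\{j\}$ have total $\pi$-weight at most $2\varepsilon$. Hence (4), (7) and (8) give
$$\|F_\xi(\mathbf1)-\mathbf1\|=O(\varepsilon),\qquad\|DF_\xi(z)+P\|=O(\varepsilon+\eta).\tag{9}$$

**Lemma 6.** There is an absolute constant $\eta_1>0$ such that, for every source $\xi$, the map $F_\xi$ has exactly one fixed point $z_\xi$ in $\mathcal B=\{z:\|z-\mathbf1\|\le\eta_1\}$. It depends smoothly on $\xi$, satisfies $\|z_\xi-\mathbf1\|=O(\varepsilon)$, and
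$$\|z-z_\xi\|\le5\|F_\xi(z)-z\|\qquad(z\in\mathcal B).\tag{10}$$

*Proof.* The map $\Phi_\xi(z)=z+Q(F_\xi(z)-z)$ has the same fixed points as $F_\xi$. By (9),
$$\|\Phi_\xi(\mathbf1)-\mathbf1\|=O(\varepsilon),\qquad \|D\Phi_\xi(z)\|=O(\varepsilon+\|z-\mathbf1\|).\tag{11}$$
Choose $\eta_1$ small, and then $\varepsilon$ small. Then $\Phi_\xi$ is a $\frac12$-contraction of $\mathcal B$ into itself. This gives everything except smoothness. Smoothness follows from the implicit function theorem, since $I-DF_\xi$ is invertible by (9). $\square$

Let $z_0$ be the fixed point for $\xi=0$, and put $x=Lz_0$. Define
$$Z(G,d)=B(x),\qquad p_{ij}=\varphi(x_{ij}x_{ji}).$$
Then $x=T(x)$ and
$$x_{ij}x_{ji}=(1+O(\varepsilon))\frac{d_id_j}M,\qquad p_{ij}=(1+O(\varepsilon+\theta_j))\frac{d_id_j}M,\qquad p_{ij}=O(\theta_j).\tag{12}$$

**Uniqueness in Theorem 1.** Suppose that all $d_i\ge1$. Every vertex has more than $\Delta+2$ neighbours. By Newton's inequalities, $\delta_r(y)>0$ for every positive family $y$ with at least $r$ entries. By (6), each $T_{ij}$ is therefore strictly decreasing in each of its arguments. It is also homogeneous of degree $-1$.

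Let $\tilde x$ be a positive solution of (1). Let $\lambda$ and $\mu$ be the largest and smallest ratios $\tilde x_{ij}/x_{ij}$ over adjacent pairs. Monotonicity and homogeneity give $\lambda\le1/\mu$ and $\mu\ge1/\lambda$, so $\lambda\mu=1$. By strictness, if the ratio at $(i,j)$ is $\lambda$, then every argument of $T_{ij}$ has ratio $\mu$, and vice versa.

Take $(i,j)$ with ratio $\lambda$. By admissibility there is a triangle $ikl$ in $G$ that avoids $j$. The ratios at $(k,i),(l,k),(i,l),(k,i)$ are then $\mu,\lambda,\mu,\lambda$. Thus $\lambda=\mu=1$.

Zero entries do not affect $e_r$, so uniqueness gives
$$Z(G,d)=Z(G[V_+],d|_{V_+}).\tag{13}$$
The same identity clearly holds for $g$.

**Stationarity.** For any $x=Lz+\xi$ with $z\in\mathcal B$, and any $ij\in G$, identity (5) gives
$$\left|\frac{\partial\log B}{\partial x_{ji}}\right|=\left|\frac{T_{ij}(x)}{1+x_{ji}T_{ij}(x)}-\frac{x_{ij}}{1+x_{ji}x_{ij}}\right|\le|T_{ij}(x)-x_{ij}|.\tag{14}$$
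Euler's identity for the homogeneous polynomial $e_{d_i}$ gives
$$\sum_{j\in N(i)}\varphi\big(x_{ji}T_{ij}(x)\big)=d_i,\qquad\text{and in particular}\qquad\sum_{j\in N(i)}p_{ij}=d_i.\tag{15}$$

On the segment from $z_0$ to $z\in\mathcal B$, the residual $F_0-\mathrm{id}$ has norm $O(\|z-z_0\|)$. Integrate (14) along this segment and use $\sum_{i,j}d_id_j/M=M$. This gives
$$\log B(Lz)=\log Z(G,d)+O\big(M\|z-z_0\|^2\big).\tag{16}$$

## 4. Removing one edge

**Lemma 7.** Let $(G,d)$ be $\varepsilon$-admissible. Let $ab\in G$ with $a,b\in V_+$, and put $p=p_{ab}$. Then
$$Z(G-ab,d)=(1-p)\,Z(G,d)\,e^{O(p^2\varepsilon/M)},\tag{17}$$
$$Z(G-ab,d-a-b)=p\,Z(G,d)\,e^{O(\varepsilon/M)}.\tag{18}$$

*Proof.* Let $G'=G-ab$. In case I put $d'=d$ and $c=-p$. In case II put $d'=d-a-b$ and $c=1-p$. Primes refer to the pair $(G',d')$. Let $x$ be the fixed point for $(G,d)$.

*Step 1: the value at the old fixed point.* By (5), deleting $x_{ba}$ from the factor of $B$ at $a$ multiplies that factor by $1-p$. Lowering its index from $d_a$ to $d_a-1$ multiplies it further by $T_{ab}(x)=x_{ab}$. The same holds at $b$. Removing the edge factor multiplies $B$ by $1/(1-p)$.

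Thus $B'(x)/B(x)$ equals $1-p$ in case I and $p$ in case II. It remains to prove that
$$\log B'(x)-\log Z(G',d')=O(c^2\varepsilon/M).\tag{19}$$

*Step 2: the residual is a source.* Put $\xi=x-T'(x)=T(x)-T'(x)$. It vanishes outside rows $a$ and $b$. For $j\ne b$, let $y=(x_{ka}:k\in N(a)\setminus\{b,j\})$ and $q=\varphi(x_{ba}\rho_{d_a}(y))$. By (5),
$$\xi_{aj}=-q\,\delta_{d_a}(y)\ \text{ in case I},\qquad \xi_{aj}=(1-q)\,\delta_{d_a}(y)\ \text{ in case II}.$$
By (7), $\rho_{d_a}(y)=(1+O(\varepsilon))x_{ab}$. Hence both $q/p$ and $(1-q)/(1-p)$ are $1+O(\varepsilon)$. Treating row $b$ in the same way, we obtain
$$\xi_{aj}=(1+O(\varepsilon))\frac cs\quad(j\ne b),\qquad\xi_{bj}=(1+O(\varepsilon))\frac cs\quad(j\ne a).\tag{20}$$
The entries $\xi_{ab}$ and $\xi_{ba}$ are $0$ in case I and $(1+O(\varepsilon))/s$ in case II. Neither $T'$ nor $B'$ reads them.

If $d_a=1$ then $p=O(\varepsilon)$, so in all cases $p\le d_a/2$. Likewise $p\le d_b/2$. Therefore $t\xi$ is a source for $(G',d')$ for every $t\in[0,1]$.

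Let $z(t)$ be the corresponding fixed point from Lemma 6, and put $x(t)=L'z(t)+t\xi$. Then
$$x(t)-T'(x(t))=t\xi,\qquad B'(x(0))=Z(G',d').$$
By (7), the array $(L')^{-1}T'(x)$ is within $O(\varepsilon)$ of $\mathbf1$. It is a fixed point of $F'_\xi$, so $x(1)=x$.

*Step 3: differentiating along the path.* By (14), the only terms in $\frac d{dt}\log B'(x(t))$ come from the variables $x_{ia}$ with $i\in N'(a)$ and $x_{ib}$ with $i\in N'(b)$. For these, $i\notin\{a,b\}$, so $\dot x_{ij}=d_i\dot z_{ij}/s'$, which is read as zero when $d_i=0$. Using (20), we get
$$\left|\frac d{dt}\log B'(x(t))\right|=O(|c|)\sum_{i\in V_+\setminus\{a,b\}}\pi_i\big(|\dot z_{ia}|+|\dot z_{ib}|\big).\tag{21}$$

*Step 4: the cancellation.* Differentiating the fixed-point equation gives $\dot z=DF'_{t\xi}\,\dot z+\omega$, where
$$\omega_{ij}=\frac{s'}{d'_i}\sum_{k\in(\{a,b\}\cap N'(i))\setminus\{j\}}\frac{\partial T'_{ij}}{\partial x_{ki}}\,\xi_{ki}\qquad(i\in V'_+).$$
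Put $\kappa=-c/M$ and
$$\beta_i=\varepsilon+\theta_i+\mathbf1\big[i\notin N'(a)\cap N'(b)\big].$$
By (4) and admissibility, $\sum_i\pi_i\beta_i=O(\varepsilon)$. The same holds with $\pi'$ in place of $\pi$. By (8) and (20),
$$\omega_{ij}=\kappa\big(2-\mathbf1[j\in\{a,b\}]+O(\beta_i)\big).$$
Averaging once and then twice gives
$$(P'\omega)_{ij}=\kappa\big(2-\mathbf1[i\in\{a,b\}]+O(\varepsilon)\big),\qquad(P'^2\omega)_{ij}=\kappa(2+O(\varepsilon)).$$

By (9), $(I+P')\dot z=\omega+O(\varepsilon\|\dot z\|)$. Hence $\|\dot z\|=O(|\kappa|)$ and
$$\dot z=\omega-P'\omega+\tfrac12P'^2\omega+O(\varepsilon|\kappa|).$$
For $i\notin\{a,b\}$ and $j\in\{a,b\}$, the main terms cancel:
$$\dot z_{ij}=\kappa\big(1-2+1+O(\beta_i)\big)=O(|c|\beta_i/M).$$
So the right side of (21) is $O(c^2\varepsilon/M)$. Integrating over $t$ proves (19). $\square$

## 5. Comparing $g$ with $Z$

In this section $(G,d)$ is $\varepsilon$-admissible and $M$ is even. Put
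$$R(G,d)=\frac{g(G,d)}{Z(G,d)},\qquad\alpha(G,d)=\max_{a\ne b\in V_+}\left|\log\frac{R(G,d-a-b)}{R(G,d)}\right|.$$

**Lemma 8.** We have $g(G,d)>0$ and $\alpha(G,d)=O(1)$.

*Proof.* Let $H\subseteq G$ have degrees at most $d$. Call $u$ *blocked for $a$* if $u\notin N(a)$ or $au\in H$. The vertices blocked for $a$ have total $d$-weight at most $2\varepsilon M$.

Fix vertices $a$ and $b$, possibly equal. Choose an ordered pair $(u,v)$ with $uv\in H$ and $u,v\notin\{a,b\}$, such that $u$ is not blocked for $a$ and $v$ is not blocked for $b$. There are at least $2|E(H)|-8\varepsilon M$ choices. Replacing $uv$ by $au$ and $bv$ adds $a+b$ to the degree vector. Call this a switching.

*Existence.* Take $H$ with as many edges as possible, and suppose that $\deg_H\ne d$. By parity, $\deg_H+a+b\le d$ for some $a$ and $b$, possibly equal. By maximality, every $u$ with $\deg_H(u)<d_u$ is blocked for $a$. Thus $2|E(H)|\ge(1-2\varepsilon)M$, and a switching enlarges $H$. This is a contradiction.

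*Ratios of $g$.* We suppress $G$. A graph with degrees $d$ arises from at most $d_ad_b$ switchings. Hence, for all $a$ and $b$,
$$g(d-a-b)\le\frac{2d_ad_b}M\,g(d).\tag{22}$$
Now let $a\ne b$ lie in $V_+$. Delete an edge $au$ and then, if $u\ne b$, an edge $bv$. This gives
$$d_ad_b\,g(d)\le d_b\,g(d-a-b)+\sum_{u,v}g(d-a-b-u-v)\le3M\,g(d-a-b),$$
where the last step applies (22) to $d-a-b$. So $g(d-a-b)/g(d)=\Theta(d_ad_b/M)$.

*Ratios of $Z$.* If $ab\notin G$, apply Lemma 7 to $G+ab$ and divide (18) by (17). By (12),
$$Z(G,d-a-b)/Z(G,d)=\Theta(d_ad_b/M).$$
If $ab\in G$, this estimate holds for $G-ab$. By (12), (13) and (17), restoring $ab$ multiplies the numerator by $\Theta(1+(d_a-1)(d_b-1)/M)$ and the denominator by $\Theta(1+d_ad_b/M)$. These have the same order, so the estimate holds for $G$ too. Comparing the ratios of $g$ and $Z$ gives $\alpha=O(1)$. $\square$

For $ab\in G$ we have $g(G,d)=g(G-ab,d)+g(G-ab,d-a-b)$. Divide by $Z(G,d)$ and apply Lemmas 7 and 8. This yields
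$$\log\frac{R(G,d)}{R(G-ab,d)}=O\Big(p_{ab}\big(\alpha(G-ab,d)+\varepsilon/M\big)\Big).\tag{23}$$
If $d_ad_b=0$, the left side is zero by (13), so (23) still holds.

**Proposition 9.** We have $\alpha(G,d)=O(\varepsilon/M)$.

*Proof.* A *successor* of $(G,d)$ is a pair $(G',f)$ in which $G'$ is $G$ with at most one edge deleted, $0\le f\le d$, and $f$ has sum $M$, $M-2$ or $M-4$. Let $A$ be the maximum of $\alpha$ over all successors. By Lemma 8, $A=O(1)$. We first prove that
$$\alpha(G,d)=O(\gamma),\qquad\text{where }\gamma=\varepsilon(A+1/M).\tag{24}$$

*An averaging identity.* Let $0\le f\le d$ have sum $M$ or $M-2$, and let $f_a\ge1$. Let $U\subseteq V_+\setminus\{a\}$ omit at most three vertices of $V_+$, and suppose that $f=d$ on $U$. We claim that
$$\sum_{v\in U}\frac{d_v}{d(U)}R(G,f-a-v)=(1+O(\gamma))\,R(G,f).\tag{25}$$

Counting edges at $a$ gives $f_a\,g(G,f)=\sum_vg(G-av,f-a-v)$, where $v$ runs over the neighbours of $a$ with $f_v\ge1$. By (18),
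$$R(G,f)=e^{O(\varepsilon/M)}\sum_v\nu_v\,R(G-av,f-a-v),$$
where $\nu_v=p_{av}/f_a$ is computed for $(G,f)$. By (15), $\nu$ is a probability distribution. By (4) and (12), $\sum_v\nu_v\theta_v=O(\varepsilon)$, and $\nu$ is within $O(\varepsilon)$ in total variation of $(d_v/d(U))_{v\in U}$.

By (23), replacing $G-av$ by $G$ changes the term for $v$ by a factor $\exp O(\theta_v(A+\varepsilon/M))$. Also, for each $v\ne a$ with $f_v\ge1$,
$$w_v:=\frac{R(G,f-a-v)}{R(G,f)}-1=O(A).$$
It follows that $\sum_v\nu_vw_v=O(\gamma)$. Changing the weights to $d_v/d(U)$ costs $O(\varepsilon A)$. This proves (25).

*Proof of (24).* Take distinct $a,b,u\in V_+$, and let $U=V_+\setminus\{a,b,u\}$. Apply (25) to $d-a-u$ at the vertex $b$, and to $d-a-b$ at the vertex $u$. The two left sides are identical, so
$$R(G,d-a-u)=(1+O(\gamma))R(G,d-a-b).$$
Average this over $u\in V_+\setminus\{a,b\}$ with weights proportional to $d_u$, and apply (25) to $d$ at the vertex $a$. We obtain $R(G,d)=(1+O(\gamma))R(G,d-a-b)$, which is (24).

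*Iteration.* Let $\ell=\lceil\log_2M\rceil+1$. For $k\le\ell$, let $A_k$ be the maximum of $\alpha$ over the pairs reached by $k$ successor steps.

In such a pair the degree sum is at least $M-4\ell\ge M/2$, and $J$ has not increased. Each vertex has lost at most $\ell$ neighbours, and their total weight is at most $\max(J,\ell^2)$. So the pair is $\varepsilon'$-admissible with $\varepsilon'=4\varepsilon+2\ell^2/M$. Since $M\ge1/\varepsilon$, we can make $\varepsilon'$ as small as we wish by taking $\varepsilon$ small.

Applying (24) to these pairs gives $A_k\le\frac12A_{k+1}+1/M$ for $k<\ell$. Lemma 8 gives $A_\ell=O(1)$. Hence $A=A_1=O(1/M)$, and (24) completes the proof. $\square$

## 6. Proofs of the main results

**Proof of Theorem 1.** Existence and uniqueness were proved in Section 3. The probability of the edge $ab$ is $g(G-ab,d-a-b)/g(G,d)$. By (18), (23) and Proposition 9, this is $(1+O(\varepsilon/M))p_{ab}$. It remains to evaluate $R(G,d)$.

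*Completing the graph.* Add the missing edges to $G$ one at a time. Each intermediate pair is $\varepsilon$-admissible. By (23) and Proposition 9, adding $ab$ changes $\log R$ by $O(\varepsilon d_ad_b/M^2)$. The total change is $O(\varepsilon)$.

*Splitting the degrees.* By (13), we may now enlarge the complete graph by $M$ vertices with prescribed degree zero. While some $d_a\ge2$, choose $b$ with $d_b=0$ and replace $d$ by $d^*=d-a+b$. This preserves $M$ and increases neither $\Delta$ nor $J$, so the pair remains $\varepsilon$-admissible.

For any $v\in V_+\setminus\{a\}$ we have $d-a-v=d^*-b-v$. By Proposition 9, the step changes $\log R$ by $O(\varepsilon/M)$. After at most $M$ steps, every nonzero degree is one. Thus
$$R(G,d)=e^{O(\varepsilon)}R(K_M,\mathbf1).$$

*Perfect matchings.* We have
$$g(K_M,\mathbf1)=(M-1)!!=\sqrt2\,(M/e)^{M/2}e^{O(1/M)}.$$
The solution of (1) is $x_{ij}=(M-2)^{-1/2}$, so
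$$Z(K_M,\mathbf1)=\frac{(M-1)^M}{(M-2)^{M/2}}\left(1-\frac1{M-1}\right)^{\binom M2}=(M/e)^{M/2}e^{-1/4+O(1/M)}.$$
Since $1/M\le\varepsilon$, the theorem follows. $\square$

**Proof of Theorem 2.** We have $z^{(k+1)}=\Phi_0(z^{(k)})$. Since $\Phi_0$ is a contraction, all iterates stay within $O(\varepsilon)$ of $\mathbf1$. There $\|D\Phi_0\|=O(\varepsilon)$ by (11). Hence $\|z^{(k)}-z_0\|\le(C\varepsilon)^{k+1}$. Now apply (16) and Theorem 1. $\square$

**Proof of Corollary 3.** (a) Here constants may depend on $\tau$ and $K$. Put $\lambda=1/(\tau-1)<1$. The $j$th largest degree is at most $(Kn/j)^\lambda$. Therefore $M=\Theta(n)$, $\Delta=O(n^\lambda)$, and
$$J=O(n^\lambda\Delta^{1-\lambda})=O\big(n^{1-(1-\lambda)^2}\big)=O(n^{1-\sigma}).$$
Apply Theorem 2 with $\varepsilon=J/M$.

(b) A finite mean implies $\Delta=o(n)$ almost surely. For each integer $t$, we have $J\le t\Delta+\sum_id_i\mathbf1[d_i>t]$. By the strong law, $\limsup J/n\le\mathbb E[d_1;d_1>t]$ almost surely. Letting $t\to\infty$ gives $J=o(M)$, so Theorem 1 applies. $\square$

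**Proof of Theorem 4.** Take $\varepsilon=\Delta^2/M$. For $v\in\mathbb R^n$ near $\mathbf1$, define
$$H_i(v)=\frac1{d_i}\sum_{j\ne i}\varphi(d_id_jv_iv_j/M),\qquad(\Pi v)_i=\sum_j\pi_jv_j.$$
Then $H(\mathbf1)=\mathbf1+O(\varepsilon)$ and $DH(v)=I+\Pi+O(\varepsilon+\|v-\mathbf1\|)$. Also $(I+\Pi)^{-1}=I-\Pi/2$.

As in Lemma 6, the map $v\mapsto v-(I-\Pi/2)(H(v)-\mathbf1)$ has a fixed point $v=\mathbf1+O(\varepsilon)$. Put $h_i=d_iv_i/s$. This solution is unique, because $\log h$ is a critical point of the strictly convex function
$$t\mapsto\sum_{i<j}\log(1+e^{t_i+t_j})-\sum_id_it_i.$$

Set $x_{ij}=h_i$ and $z=L^{-1}x$. By (5) and (7), for $j\ne i$,
$$T_{ij}(x)-T_{ii}(x)=O\big(d_i\Delta/(Ms)\big).$$
By (15) and the definition of $h$,
$$\sum_{j\ne i}\varphi\big(h_jT_{ij}(x)\big)=d_i=\sum_{j\ne i}\varphi(h_jh_i).$$
Since $\varphi$ is strictly increasing, $h_i$ lies between the least and the greatest of the numbers $T_{ij}(x)$ with $j\ne i$. Hence $\|F_0(z)-z\|=O(\Delta/M)$.

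By (10) and (16), $\log B(x)=\log Z(K_n,d)+O(\Delta^2/M)$. Theorem 1 now gives the formula for $g(d)$. The probabilistic form follows from the identities
$$\mathbb P(D=d)=\frac{g(d)\prod_ih_i^{d_i}}{\prod_{i<j}(1+h_ih_j)},\qquad\mathbb P(D_i=d_i)=\frac{h_i^{d_i}\,e_{d_i}(h_j:j\ne i)}{\prod_{j\ne i}(1+h_ih_j)}.\qquad\square$$

## 7. Sharpness of the hypothesis

Take one hub of degree $k$ and $N$ leaves of degree one. Suppose that $m=N-k$ is even and that $k/N\to t\in(0,1)$. Then $J/M\to2t/(1+t)$ and
$$g(d)=\binom Nk(m-1)!!.$$

Put $W=N(N-1)/m$ and $u=(W-1)^{-1/2}$. Direct substitution shows that (1) is solved by
$$x_{\rm leaf,leaf}=u,\qquad x_{\rm leaf,hub}=\frac1{(N-1)u},\qquad x_{\rm hub,leaf}=\frac{k(N-1)u}m.$$
At this solution,
$$B(x)=\binom Nk\Big[m\big(1-\tfrac1N\big)\big(1-\tfrac1W\big)^{W-1}\Big]^{m/2}.$$
Stirling's formula gives
$$g(d)/B(x)\longrightarrow\sqrt2\,e^{(1-t^2)/4}.$$
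So for every fixed $c>0$, the formula $g(d)\sim\sqrt2e^{1/4}B(x)$ fails for some sequences with $J\le cM$.
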